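# The duality group of n-fold vector bundles: presentation, congruence description and splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{DF}_n$ be the group generated by the $n$ dualization functors of $n$-fold vector bundles. We give defining relations for $\mathrm{DF}_n$ for every $n$. We identify $\mathrm{DF}_n$ with the reduction modulo 4 of the Coxeter group whose diagram is the complete graph. We prove that the extension $\mathrm{DF}_n\to S_{n+1}$ splits if and only if $n\not\equiv3\pmod 4$. The first and third results settle problems left open by Gracia-Saz and Mackenzie. We also construct a double cover of $\mathrm{DF}_n$ for $n\ge4$, which for $n=4$ is the complex reflection group $G_{29}$.

## 1. Introduction

An $n$-fold vector bundle can be dualized along each of its $n$ structures. The dualization functors $X_1,\dots,X_n$, taken up to natural isomorphism in the sense recalled in §2, generate a group $\mathrm{DF}_n$. Throughout, $n\ge2$.

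### Previous results

Mackenzie [M] showed that the duality group of double vector bundles is $S_3$. For triple vector bundles, the main theorem of his 2004 preprint gave relations defining a group of order 72. He conjectured that $(X_{i_1}\cdots X_{i_k})^{k+1}=1$ for distinct indices, for all $n$.

Gracia-Saz and Mackenzie [GM1] gave the functorial definition of the group and corrected the order to 96. They showed that $\mathrm{DF}_3$ is a nonsplit extension of $S_4$ by the Klein group. Its defining relations are (R1), (R2) and (T) below.

The strongest general results I know of are in their paper [GM2]:

* $\mathrm{DF}_n$ is an extension of $S_{n+1}$ by $(\mathbb Z/2)^{(n+1)(n-2)/2}$, and the kernel is described by graphs on $n+1$ vertices.
* The centre is nontrivial exactly when $4\mid n$.
* The extension splits for $n=4$ and for $n\equiv2\pmod4$.
* For $n=4$ they find further relators, of lengths 24 and 32.

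They leave the general splitting problem open, singling out $n=8$. They also point to the need for a set of relations for general $n$, and remark that the groups seem to have no classical precedent.

### New results

Consider the following relations, in which $i,j,k,l$ are distinct:

$$X_i^2=1,\tag{R1}$$
$$(X_iX_j)^3=1,\tag{R2}$$
$$(X_iX_jX_i\,X_kX_lX_k)^2=1,\tag{R3}$$
$$(X_1X_2X_3X_4)^5=1,\tag{R4}$$
$$(X_iX_jX_iX_k)^4=1.\tag{T}$$

**Theorem A (presentation).** *Let $n\ge4$.*

1. *(R1)–(R4) are defining relations for $\mathrm{DF}_n$.*
2. *(R1)–(R3) define a central extension $\widetilde{\mathrm{DF}}_n$ of $\mathrm{DF}_n$. Its kernel has order 2 and is generated by $(X_1X_2X_3X_4)^5$.*
3. *The family (R3) cannot be omitted, even if (R4) is imposed for all quadruples of distinct indices. Every presentation of $\mathrm{DF}_n$ on the $X_i$ has a relator involving at least four generators.*

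Let $W_n$ be the Coxeter group defined by (R1) and (R2). Its standard reflection representation $\rho:W_n\to \mathrm{GL}_n(\mathbb Z)$ is given on a basis $\alpha_1,\dots,\alpha_n$ by
$$\rho(X_i)\alpha_i=-\alpha_i,\qquad \rho(X_i)\alpha_j=\alpha_j+\alpha_i\quad(j\ne i).$$
Congruence quotients of such representations are studied in [MS, KNS].

**Theorem B (congruence description).** *A word $w$ in the dualization functors is trivial in $\mathrm{DF}_n$ if and only if $\rho(w)\equiv 1\pmod4$. It is trivial in $S_{n+1}$ if and only if $\rho(w)\equiv1\pmod 2$.*

**Theorem C (splitting).** *The extension $\mathrm{DF}_n\to S_{n+1}$ splits if and only if $n\not\equiv3\pmod4$. For $n\ge3$, the number of conjugacy classes of complements to the kernel is $4,2,2,0$ for $n\equiv0,1,2,3\pmod 4$ respectively.*

**Theorem D (rank four).** *$\widetilde{\mathrm{DF}}_4$ is the Shephard–Todd group $G_{29}$, with the $X_i$ acting as reflections. Hence $\mathrm{DF}_4\cong G_{29}/\{\pm1\}$.*

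Section 2 gives a model for the whole group $\mathrm{DF}_n$. The use of graphs is due to [GM2], and the method of comparing functors through their action on statomorphisms is due to [GM1]. The remaining sections are group theory. No proof uses machine computation.

**Notation.** Put $[n]=\{1,\dots,n\}$, $V=\{0\}\cup[n]$, $N=n+1$, $S=\mathrm{Sym}(V)$ and $\tau_i=(0\,i)$. Permutations compose from right to left, and $\varepsilon:S\to\mathbb F_2$ is the parity.

## 2. A model for the duality group

### 2.1. The group $M_n$

Let $\mathcal E$ be the $\mathbb F_2$-vector space of simple graphs on $V$, with basis the edges $ab$. Write $|\Gamma|$ for the number of edges of $\Gamma$. Let $(v_a)$ be the standard basis of $\mathbb F_2^V$, let $\mathbf 1=\sum_a v_a$, and let $A\subset\mathbb F_2^V$ be the subspace of vectors of even weight. Define $\partial:\mathcal E\to A$ by $\partial(ab)=v_a+v_b$.

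The map $\partial$ is onto, and its kernel contains a triangle. So there is an exact sequence of $S$-modules
$$0\to K\to\mathcal E\xrightarrow{(\partial,\ |\cdot|\bmod 2)}A\oplus\mathbb F_2\to0,\qquad \dim K=\tbinom n2-1.\tag{1}$$
Here $K$ consists of the graphs with all degrees even and an even number of edges.

For distinct $a,b,c,d\in V$ let
$$[ab|cd]=ac+ad+bc+bd$$
be the 4-cycle with diagonals $ab$ and $cd$. The triangles through $0$ form a basis of $\ker\partial$, and $[ab|0c]$ is the sum of the triangles $0ac$ and $0bc$. Hence the cycles $[ab|0c]$ span $K$.

In the semidirect product $\mathcal E\rtimes S$, with $(\Gamma,\sigma)(\Delta,\tau)=(\Gamma+\sigma\Delta,\sigma\tau)$, put
$$M_n=\{(\Gamma,\sigma):\ \partial\Gamma=v_0+v_{\sigma(0)},\quad |\Gamma|\equiv\varepsilon(\sigma)\bmod 2\}.$$
This is a subgroup. It is an extension of $S$ by $K$, so
$$|M_n|=2^{\binom n2-1}N!.$$

The group $M_n$ contains the involutions $x_i=(0i,\tau_i)$. For distinct $a,b,c\in[n]$, direct multiplication gives
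$$x_ax_bx_a=(0a+ab+0b,\ (a\,b)),\qquad (x_ax_bx_ax_c)^2=([ab|0c],1).\tag{2}$$
It follows that the $x_i$ generate $M_n$ and satisfy (R1), (R2), (R3) and (T).

For $k\ge2$, the graph component of $x_1\cdots x_k$ is the path $01+12+\dots+(k-1)k$. Its permutation component rotates the polygon $\Pi_k$ with consecutive vertices $0,1,\dots,k$ by one step. Each edge of $\Pi_k$ lies in $k$ of the $k+1$ rotated paths, so
$$(x_1\cdots x_k)^{k+1}=(k\Pi_k,1).\tag{3}$$
In particular (R4) holds in $M_n$ for $n\geq4$.

### 2.2. Identification with $\mathrm{DF}_n$

We use the following standard facts from [GM2]. For the existence of decompositions see also [HJ, Corollary 3.4].

An $n$-fold vector bundle $E$ has *building bundles* $E_I$ for $\emptyset\ne I\subseteq[n]$. These are vector bundles over its final base. We extend the indexing to all nonempty proper subsets of $V$ by $E_{V\setminus I}=E_I^*$, identifying double duals as usual. A *statomorphism* is a morphism inducing the identity on all building bundles. It is always invertible.

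The *decomposed* bundle $\overline E$ is the fibre product of the $E_I$ with $I\subseteq[n]$. Its $i$-th projection forgets the factors with $i\in I$. Every $E$ has a *decomposition*, that is, a statomorphism $E\to\overline E$.

The dual $E^{X_i}$ along the $i$-th structure is an $n$-fold vector bundle with building bundles $(E^{X_i})_I=E_{\tau_iI}$. The dual of a decomposed bundle is decomposed, the pairing being the sum of the pairings of the dualized factors. Taking inverse transposes makes $X_i$ a covariant functor on the category of $n$-fold vector bundles and statomorphisms.

The group $\mathrm{DF}_n$ consists of the words in the $X_i$, applied from left to right, modulo natural isomorphism in this category.

**Proposition 1.** *The assignment $X_i\mapsto x_i$ defines an isomorphism $\mathrm{DF}_n\cong M_n$.*

*Proof.* We first compute the action of a word on the statomorphisms of a decomposed bundle. We work over one point of the final base.

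Let $P(E)=\prod_{\emptyset\ne I\subsetneq V}E_I$, with coordinates $y_I$. For $a\in V$ let $P_a=\prod_{I\not\ni a}E_I$. Then $P(E)=T^*P_a$, with Liouville form
$$\theta_a=\sum_{I\not\ni a}\langle y_{V\setminus I},dy_I\rangle .$$
A statomorphism $\phi$ of $\overline E$ gives a diffeomorphism of $P_0$. Its cotangent lift $\widehat\phi$ is the unique diffeomorphism of $P(E)$ that covers $\phi$ and preserves $\theta_0$.

For $\sigma\in S$ let $E^\sigma$ be the family $(E_{\sigma I})_I$. Let $\Gamma(I)$ be the number of edges of $\Gamma$ with both ends in $I$. For $g=(\Gamma,\sigma)$ define
$$L_g:P(E)\to P(E^\sigma),\qquad (L_gy)_I=(-1)^{\Gamma(\sigma I)}y_{\sigma I}.$$
Then $L_hL_g=L_{gh}$. We claim that if a word $w$ has image $g\in M_n$, then
$$\widehat{\phi^w}=L_g\,\widehat\phi\,L_g^{-1}.\tag{4}$$

It suffices to treat $w=X_i$, where (4) expresses the naturality of the reversal isomorphism of [MX]. Group the coordinates as $(b,v,\xi,\beta)$, according as $I\cap\{0,i\}$ is $\emptyset$, $\{i\}$, $\{0\}$ or $\{0,i\}$. Then
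$$\theta_0=\beta\,db+\xi\,dv,\qquad\theta_i=\beta\,db+v\,d\xi .$$
Write $\phi(b,v)=(f(b),F(b)v)$ with $F(b)$ linear. The inverse transpose of $\phi$ is the map $\psi(b,\xi)=(f(b),F(b)^{-T}\xi)$ of $P_i$.

The lift $\widehat\phi$ sends $\xi$ to $F(b)^{-T}\xi$. So it covers $\psi$ and preserves the function $\langle\xi,v\rangle$. Let $D$ change the sign of $\beta$. Then
$$D^*\theta_i=d\langle\xi,v\rangle-\theta_0 .$$
Hence $D\widehat\phi D$ preserves $\theta_i$ and covers $\psi$, so it is the cotangent lift of $\psi$. Since $L_{x_i}$ is $D$ followed by relabelling by $\tau_i$, this proves (4).

It remains to show that $w$ is naturally isomorphic to the identity if and only if $g=(\Gamma,\sigma)$ is trivial.

*Suppose $g=1$.* By (4), $\phi^w=\phi$ for all $\phi$. For a decomposition $p:E\to\overline E$, the statomorphism $(p^w)^{-1}p:E\to E^w$ is therefore independent of $p$. It is natural: given a statomorphism $f:E\to E'$ and a decomposition $p'$ of $E'$, use $p=p'f$.

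*Suppose $\sigma\ne1$.* Choose $E$ so that the $E_{\{a\}}$, $a\in V$, have distinct ranks. Then there is no statomorphism $E\to E^w$.

*Suppose $\sigma=1$ and $\Gamma\ne0$.* All degrees of $\Gamma$ are even, so $\Gamma$ has an edge $ab$ with $a,b\ne0$. Take the decomposed bundle over a point with all $E_I=\mathbb R$. Every statomorphism $\phi$ of it fixes $y_{\{a\}}$ and $y_{\{b\}}$ and satisfies
$$\phi(y)_{\{a,b\}}=y_{\{a,b\}}+\lambda(\phi)\,y_{\{a\}}y_{\{b\}}.$$
The function $\lambda$ is a homomorphism onto $(\mathbb R,+)$, so it is invariant under conjugation. A natural isomorphism from the identity to $w$ would make $\phi^w$ conjugate to $\phi$ for every $\phi$. But (4) gives $\lambda(\phi^w)=-\lambda(\phi)$. ∎

This recovers the order of $\mathrm{DF}_n$ found in [GM2]. By (3), the relation conjectured in [M] holds for $k\ge2$ exactly when $k$ is even.

## 3. Consequences of the relations

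In this section different index letters in a formula denote distinct indices, unless stated otherwise. Put $t_{ab}=X_aX_bX_a$. Given (R1) and (R2), $t_{ab}=t_{ba}$ has square 1, and (R3) says that $t_{ab}$ commutes with $t_{cd}$.

### 3.1. Three generators

The Coxeter group on three generators $X_a,X_b,X_c$ is the plane group generated by the reflections in the sides of an equilateral triangle. The mirror of $t_{ab}$ is parallel to side $c$ and passes through the opposite vertex. Hence $T_c=t_{ab}X_c$ is the translation by twice the altitude vector from side $c$ to that vertex.

Define $T_a$ and $T_b$ in the same way. The three translations commute, and
$$T_aT_bT_c=1,\qquad X_cT_cX_c=T_c^{-1},\qquad X_cT_aX_c=T_b^{-1}.\tag{5}$$
These identities therefore follow from (R1) and (R2).

**Lemma 2.** *For $n\ge4$, the relations (R1)–(R3) imply (T).*

*Proof.* The mirror of $X_ct_{ab}X_c$ is parallel to side $c$, one altitude outside the triangle. Its distance from the centre is four times the inradius. So the homothety of ratio 4 about the centre conjugates $X_a,X_b,X_c$ to
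$$X_at_{bc}X_a,\qquad X_bt_{ac}X_b,\qquad X_ct_{ab}X_c .$$
It conjugates each translation to its fourth power. Thus $L=\langle T_a^4,T_b^4,T_c^4\rangle$ lies in the subgroup generated by these three elements.

Now impose (R3) and choose a fourth index $d$. Since $X_cX_dX_c$ commutes with $t_{ab}$, the generator $X_d$ commutes with $X_ct_{ab}X_c$. The same holds for the other two elements, so $X_d$ centralizes $L$.

By (5), $L$ is then normal in $\langle X_a,X_b,X_c,X_d\rangle$, and so is its centralizer in that group. By (R2), $X_c$ is conjugate to $X_d$ in that group, so $X_c$ centralizes $L$. Now (5) gives $T_a^4=T_b^{-4}$, and hence $T_c^4=1$. ∎

For any $n\ge2$, let $H_n$ be the group defined by (R1), (R2), (R3) and (T). It maps onto $M_n$. By Lemma 2, $H_n=\widetilde{\mathrm{DF}}_n$ for $n\ge4$.

In $H_n$ put $u_{ab}^c=(t_{ab}X_c)^2$. By (5) and (T),
$$(u_{ab}^c)^2=1,\qquad u_{ab}^c=u_{bc}^a\,u_{ac}^b,\qquad X_cu_{ab}^cX_c=u_{ab}^c,\qquad X_au_{ab}^cX_a=u_{ac}^b.\tag{6}$$

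### 3.2. Lifting the 4-cycles

Fix $a,b\in[n]$. Put $r^0_{ab}=t_{ab}$, and $r^c_{ab}=X_ct_{ab}X_c$ for $c\in[n]\setminus\{a,b\}$. Then
$$X_i\,r^c_{ab}\,X_i=r^{\tau_i(c)}_{ab}\qquad\text{for all } i\in[n]\setminus\{a,b\},\ c\in V\setminus\{a,b\}.\tag{7}$$
For $c\in\{0,i\}$ this is the definition, and otherwise it is (R3).

By (T), $r^0_{ab}$ commutes with $r^c_{ab}$. Conjugating by $X_d$ shows that $r^d_{ab}$ commutes with $r^c_{ab}$. For $c,d\in V\setminus\{a,b\}$ define
$$q(ab|cd)=r^c_{ab}\,r^d_{ab}.$$
This element is symmetric in $a,b$ and symmetric in $c,d$. For fixed $a,b$ these elements commute and have square 1. Moreover
$$q(ab|0c)=u^c_{ab},\qquad q(ab|cd)\,q(ab|de)=q(ab|ce).\tag{8}$$

By (2) and (8), $q(ab|cd)$ maps to $([ab|cd],1)\in M_n$. A 4-cycle avoiding $0$ thus has two lifts, one for each choice of first diagonal. The next lemma compares them.

**Lemma 3.** *Let $n\ge4$. The element $z=q(ab|cd)\,q(cd|ab)$ does not depend on the distinct indices $a,b,c,d\in[n]$. It is central in $H_n$, and $z^2=1$.*

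*Proof.* Write $z(ab|cd)$ for this product. First fix a set of four indices, and let $a,b,c,d$ be any labelling of it.

The elements $u_{cd}^a$ and $u_{cd}^b$ commute. By (6), conjugation by $X_d$ takes them to $u_{ad}^c$ and $u_{bd}^c$, which therefore commute. By symmetry the three factors of
$$w_c=u_{ab}^c\,u_{ad}^c\,u_{bd}^c$$
commute pairwise. So $w_c$ is symmetric in $a,b,d$ and has square 1. By (6) it commutes with $X_c$. By (6)–(8),
$$X_dw_cX_d=q(ab|cd)\,u_{cd}^a\,u_{cd}^b=z(ab|cd).\tag{9}$$

Thus $z(ab|cd)^2=1$. Its two factors have square 1, so they commute, and $z(ab|cd)=z(cd|ab)$. Applying (9) to both sides gives $X_dw_cX_d=X_aw_bX_a$.

Hence conjugation by $X_dX_a$ takes $w_b$ to $w_c$. Interchanging $b$ and $c$ shows that it also takes $w_c$ to $w_b$. Since $(X_dX_a)^3=1$, we conclude that $w_b=w_c$.

So $w_a=w_b=w_c=w_d$, and this element commutes with $X_a,X_b,X_c,X_d$. By (9) it equals $z(ab|cd)$ for every labelling. Call it $z_{abcd}$. By (7), every other generator commutes with both $q(ab|cd)$ and $q(cd|ab)$. So $z_{abcd}$ is central.

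Finally, let $e$ be a fifth index. Conjugating $w_c$ by $X_e$ gives
$$\begin{aligned}z_{abcd}&=q(ab|ce)\,q(ad|ce)\,q(bd|ce)\\&=z_{abce}\,z_{acde}\,z_{bcde}\;q(ce|ab)\,q(ce|ad)\,q(ce|bd)\\&=z_{abce}\,z_{acde}\,z_{bcde}.\end{aligned}$$
Therefore $z_{abde}$ equals the product of the five elements $z$ attached to the 4-subsets of $\{a,b,c,d,e\}$. By symmetry all five are equal. Any two 4-subsets of $[n]$ are connected by successive exchanges of one index, which finishes the proof. ∎

For $n\le3$ put $z=1$. In all cases $z$ maps to the identity of $M_n$.

**Proposition 4.** *For every $n\ge 2$, the map $H_n/\langle z\rangle\to M_n$ is an isomorphism.*

*Proof.* Put $\overline H=H_n/\langle z\rangle$, and let $\pi:\overline H\to S$ send $X_i$ to $\tau_i$. It suffices to show that $|\overline H|\le|M_n|$.

By Lemma 3, each 4-cycle $C=[ab|cd]$ on $V$ now has a well-defined lift $q(C)\in\overline H$. It is $q(ab|cd)$, where $ab$ is any diagonal avoiding $0$.

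*Step 1: $X_i\,q(C)\,X_i=q(\tau_iC)$ for all $i$ and $C$.* If some diagonal of $C$ avoids both $0$ and $i$, this follows from (7). Otherwise $C=[ib|0c]$ and $\tau_iC=[ic|0b]$, and it is the last identity in (6).

Hence the $q(C)$ generate a normal subgroup $Q$, which is centralized by $\ker\pi$. Since $Q\subseteq\ker\pi$, the group $Q$ is an elementary abelian 2-group.

*Step 2: $Q$ has rank at most $\binom n2-1$.* By (8), $Q$ is generated by the $u_{ab}^c$. By Step 1 and the surjectivity of $\pi$, the relation in (8) gives
$$q([ab|cd])\,q([ab|de])=q([ab|ce])$$
for all distinct $a,b,c,d,e\in V$. Taking the common diagonal to contain $0$, we obtain
$$u^c_{am}\,u^c_{bm}=u^c_{ab}\qquad(a,b,c,m\in[n]).\tag{10}$$

Let $Q_m$ be generated by the $u^c_{ab}$ with $a,b,c\le m$, so that $Q_2=1$ and $Q_n=Q$. Let $m\ge3$ and $a,c<m$. By (10), the class $y_c$ of $u^c_{am}$ in $Q_m/Q_{m-1}$ is independent of $a$. By (6), the class of $u^m_{ab}$ is $y_ay_b$. So $Q_m/Q_{m-1}$ is generated by $y_1,\dots,y_{m-1}$. The rank of $Q$ is therefore at most $\sum_{m=3}^n(m-1)=\binom n2-1$.

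*Step 3: $|\overline H/Q|\le N!$.* Put $g_1=X_1$ and $g_i=t_{i-1,i}$ for $2\le i\le n$. These elements have square 1. They generate $\overline H$, because $X_i=X_{i-1}g_iX_{i-1}$.

The products $g_1g_2=X_2X_1$ and $g_ig_{i+1}=X_i(X_{i-1}X_{i+1})X_i$, for $i\ge2$, have cube 1. For $i\ge2$ and $j\ge i+2$, the elements $g_i$ and $g_j$ commute by (R3). For $j\ge3$ we have $(g_jg_1)^2=u^1_{j-1,j}\in Q$. So the $g_i$ satisfy the Coxeter relations of $S_N$ modulo $Q$.

Steps 2 and 3 give $|\overline H|\le2^{\binom n2-1}N!=|M_n|$. ∎

## 4. The double cover

Let $n\ge4$. We show that $z\ne1$ by combining a Clifford algebra on the edges with Schur's spin cover of the symmetric group.

Let $\mathcal C$ be the real algebra with anticommuting generators $\gamma_{ab}=\gamma_{ba}$ of square 1, one for each edge $ab$ on $V$. The group $S$ acts on $\mathcal C$ by permuting the generators. Let $\mathcal C\rtimes S$ be the skew group algebra.

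Let $\mathcal C'$ be the Clifford algebra of Euclidean space $\mathbb R^V$, with orthonormal basis $(e_a)$ and $e_a^2=1$. Put $s_i=(e_0-e_i)/\sqrt2$. In the ordinary, ungraded tensor product $(\mathcal C\rtimes S)\otimes\mathcal C'$ put
$$\eta_i=\gamma_{0i}\tau_i\otimes s_i .$$

**Lemma 5.** *The $\eta_i$ satisfy (R1)–(R3), and $(\eta_1\eta_2\eta_3\eta_4)^5=-1$.*

*Proof.* Clearly $\eta_i^2=1$. Since $s_as_b+s_bs_a=1$ for $a\neq b$, we have
$$\eta_a\eta_b\eta_a=\gamma_{0a}\gamma_{ab}\gamma_{0b}\,(a\,b)\otimes(s_a-s_b).\tag{11}$$
Both tensor factors change sign when $a$ and $b$ are interchanged. This gives (R2).

For disjoint pairs $ab$ and $cd$, the first factors in (11) anticommute. The second factors are orthogonal vectors, so they also anticommute. This gives (R3).

Put $f_j=\gamma_{j,j+1}$ with indices modulo 5, and $\sigma=\tau_1\tau_2\tau_3\tau_4$. Then $\sigma f_j\sigma^{-1}=f_{j-1}$ and
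$$\eta_1\eta_2\eta_3\eta_4=f_0f_1f_2f_3\,\sigma\otimes p,\qquad p=s_1s_2s_3s_4 .$$
The fifth power of the first factor is
$$(f_0f_1f_2f_3)(f_4f_0f_1f_2)(f_3f_4f_0f_1)(f_2f_3f_4f_0)(f_1f_2f_3f_4)=(f_0f_1f_2f_3f_4)^4=1.$$

The element $p$ of the spin group covers the 5-cycle $\sigma$, which rotates two orthogonal planes through $2\pi/5$ and $4\pi/5$. So
$$p=\pm\left(\cos\tfrac\pi5+J_1\sin\tfrac\pi5\right)\left(\cos\tfrac{2\pi}5+J_2\sin\tfrac{2\pi}5\right),$$
where $J_1,J_2$ are unit bivectors of these planes. They commute and have square $-1$.

The scalar part of $p=\frac14(e_0-e_1)(e_0-e_2)(e_0-e_3)(e_0-e_4)$ is $\frac14=\cos\frac\pi5\cos\frac{2\pi}5$. So the sign is $+$, and $p^5=(-1)(+1)=-1$. ∎

**Proof of Theorem A(1) and A(2).** By Lemma 2 and Propositions 1 and 4, the kernel of $\widetilde{\mathrm{DF}}_n\to\mathrm{DF}_n$ is the central subgroup $\{1,z\}$. The element $(X_1X_2X_3X_4)^5$ lies in this kernel by (3), and it is nontrivial by Lemma 5. Hence
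$$(X_1X_2X_3X_4)^5=z\ne1 .$$
This proves both statements. ∎

## 5. Reduction modulo 4

Let $\Lambda=\bigoplus_i\mathbb Z\alpha_i$, with the symmetric form $B(\alpha_i,\alpha_i)=2$ and $B(\alpha_i,\alpha_j)=-1$ for $i\neq j$. For $B(\beta,\beta)=2$ let $R_\beta(y)=y-B(y,\beta)\beta$. Then $\rho(X_i)=R_{\alpha_i}$ and $\rho(t_{ab})=R_{\alpha_a+\alpha_b}$. We examine the remaining relations in turn.

*Relation (T).* Put $\beta=\alpha_a+\alpha_b$, $\gamma=\alpha_c$ and $\delta=\beta+\gamma$. Then $B(\beta,\gamma)=-2$, and $\rho(t_{ab}X_c)=1+D$ with
$$Dy=-B(y,\gamma)\delta-B(y,\delta)\beta,\qquad D^2y=-2B(y,\delta)\delta .$$
Hence
$$\rho\big((t_{ab}X_c)^2\big)y\equiv y+2\big(B(y,\gamma)\beta+B(y,\beta)\gamma\big)\pmod 4.\tag{12}$$
So (T) holds modulo 4. On the other hand $D\alpha_a=\delta$ and $D\delta=0$, so $(1+D)^4\alpha_a=\alpha_a+4\delta$. Thus (T) fails modulo 8.

*Relation (R3).* Since $B(\alpha_a+\alpha_b,\alpha_c+\alpha_d)=-4$, the reflections $\rho(t_{ab})$ and $\rho(t_{cd})$ commute modulo 4.

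*Relation (R4).* Let $U=\rho(X_1X_2X_3X_4)$ and $\Lambda'=\langle\alpha_1,\dots,\alpha_4\rangle$. On $\Lambda'$ the matrix of $U$ is
$$\begin{pmatrix}6&5&2&-4\\4&2&1&-2\\2&2&0&-1\\1&1&1&-1\end{pmatrix}.$$
Its characteristic polynomial is $t^4-7t^3-15t^2-7t+1$, which is congruent modulo 8 to $\Phi_5(t)=t^4+t^3+t^2+t+1$. Since $(U-1)\Lambda\subseteq\Lambda'$, the Cayley–Hamilton theorem gives
$$U^5-1=\Phi_5(U)(U-1)\equiv0\pmod 8.$$
By symmetry the same holds for any four distinct indices.

**Proof of Theorem B.** By these computations, $\rho$ modulo 4 factors through a homomorphism $\rho_4:M_n\to\mathrm{GL}_n(\mathbb Z/4)$. Here we use Theorem A(1) for $n\ge4$ and Proposition 4 for $n\le3$.

Identify $\Lambda/2\Lambda$ with $A$ by $\alpha_i\mapsto v_0+v_i$. Then $B$ becomes the standard dot product and $\rho(X_i)$ becomes $\tau_i$. Since $N\ge3$, the group $S$ acts faithfully on $A$. This proves the statement modulo 2, and shows that $\ker\rho_4\subseteq K$.

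For $\Gamma\in K$, let $\mathrm{Adj}(\Gamma)$ be its adjacency matrix over $\mathbb F_2$. It maps $\mathbb F_2^V$ into $A$, because all degrees are even. We claim that
$$\rho_4(\Gamma,1)=1+2\,\mathrm{Adj}(\Gamma)|_A .$$
Both sides are homomorphisms in $\Gamma$. By (2) and (12) they agree on the spanning set of cycles $[ab|0c]$, which proves the claim.

If $\mathrm{Adj}(\Gamma)$ vanishes on $A$, then all its columns are equal. Its diagonal is zero, so $\Gamma=0$. Thus $\rho_4$ is injective. ∎

**Proof of Theorem A(3).** Modulo 8, the matrices $\rho(X_i)$ satisfy (R1), (R2), and (R4) for all quadruples. They do not satisfy (T), which holds in $\mathrm{DF}_n$. So (R3) cannot be omitted.

Any three of the $x_i$ generate a copy of $M_3$, and $M_3\cong H_3$ by Proposition 4. So every relation of $\mathrm{DF}_n$ involving at most three generators already holds in $H_n$. Since $|H_n|=2|\mathrm{DF}_n|$, such relations cannot define $\mathrm{DF}_n$. ∎

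## 6. Splitting: proof of Theorem C

A splitting of $M_n\to S$ is a map $\sigma\mapsto(c(\sigma),\sigma)$, where $c:S\to\mathcal E$ satisfies
$$c(\sigma\tau)=c(\sigma)+\sigma c(\tau),\qquad\partial c(\sigma)=v_0+v_{\sigma(0)},\qquad|c(\sigma)|\equiv\varepsilon(\sigma)\bmod 2.\tag{13}$$

### Existence when $4\nmid N$

Let $T$ be a tournament on $V$, that is, an orientation of the complete graph. Let $c_T(\sigma)$ be the set of edges on which $T$ and $\sigma T$ differ. This satisfies the first condition of (13). It satisfies the third because $\prod_{a\to b}(t_a-t_b)$ is an alternating polynomial.

Let $d(T)\in\mathbb F_2^V$ be the vector of out-degrees modulo 2. Reversing the edge $ab$ adds $v_a+v_b$ to $d(T)$. Therefore
$$\partial c_T(\sigma)=d(T)+\sigma d(T),$$
and $d(T)$ can be any vector whose weight is congruent to $\binom N2$ modulo 2.

If $N\equiv2,3\pmod4$, choose $T$ with $d(T)=v_0$. If $N\equiv1\pmod4$, choose $T$ with $d(T)=v_0+\mathbf 1$. In both cases $c_T$ satisfies (13).

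### Nonexistence when $4\mid N$

Identify $V$ with $\mathbb Z/N$ and let $\sigma(j)=j+1$. Let $(\Gamma,\sigma)\in M_n$ be any lift of $\sigma$.

Since $\partial\Gamma=v_0+v_1$, the sum of the degrees of the even-numbered vertices is odd. So $\Gamma$ has an odd number of edges joining vertices of opposite parity. Hence some $\sigma$-orbit $O$ of such edges meets $\Gamma$ in an odd number of edges.

The only edges with a nontrivial stabilizer in $\langle\sigma\rangle$ are the edges $\{j,j+N/2\}$. These join vertices of equal parity, because $N/2$ is even. So $|O|=N$, and every edge of $O$ has coefficient 1 in $\sum_{k=0}^{N-1}\sigma^k\Gamma$. Therefore
$$(\Gamma,\sigma)^N=\Big(\sum_{k=0}^{N-1}\sigma^k\Gamma,\ 1\Big)\ne1.$$
No lift of $\sigma$ has order $N$, so the extension does not split.

### Counting complements

Let $N\ge5$ with $4\nmid N$. The conjugacy classes of complements are in bijection with $H^1(S,K)$. By the long exact sequence of (1),
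$$|H^1(S,K)|=|\operatorname{coker}h_0|\cdot|\ker h_1|,\qquad h_j:H^j(S,\mathcal E)\to H^j(S,A\oplus\mathbb F_2).$$

The only nonzero invariant of $\mathcal E$ is the complete graph $\Omega$. It maps to $\big((N-1)\mathbf 1,\binom N2\big)$. The space $A^S$ is zero for odd $N$ and is spanned by $\mathbf 1$ for even $N$. So $\operatorname{coker}h_0$ has order $2,2,1$ for $N\equiv1,2,3\pmod 4$ respectively.

By Shapiro's lemma, $H^1(S,\mathcal E)\cong\mathrm{Hom}(S_2\times S_{N-2},\mathbb F_2)\cong\mathbb F_2^2$. The isomorphism restricts a cocycle to the stabilizer of an edge and takes the coefficient of that edge. The cocycle $c_T$ gives the parity on the factor $S_2$. The cocycle $c'(\sigma)=\varepsilon(\sigma)\Omega$ gives the total parity. So their classes form a basis.

Suppose $N$ is odd. Then $A$ is a direct summand of $\mathbb F_2^V$, so $\partial c_T$ is a coboundary in $A$. Thus $h_1[c_T]=(0,\varepsilon)$ and $h_1[c']=\big(0,\binom N2\varepsilon\big)$. Hence $|\ker h_1|=2$.

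Suppose $N$ is even. The second component of $h_1[c_T]$ is $\varepsilon\ne0$. Both $\partial c'$ and $\partial(c'+c_T)$ represent the class of $\varepsilon\mathbf 1$ in $H^1(S,\mathbb F_2^V)\cong\mathrm{Hom}(S_{N-1},\mathbb F_2)$, which is nonzero. Hence $h_1$ is injective.

So $|H^1(S,K)|=4,2,2$ for $N\equiv1,2,3\pmod4$ respectively. Since $N=n+1$, this proves Theorem C. ∎

## 7. Rank four: proof of Theorem D

Let
$$J=(J_{ab})=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.$$
Then $J^2=-3$. The vanishing of the off-diagonal entries of $J^2$ says that
$$J_{ab}J_{bc}J_{cd}J_{da}=-1\qquad\text{whenever }\{a,b,c,d\}=\{1,2,3,4\}.\tag{14}$$

The Hermitian matrix $(h_{ab})=2+\mathrm iJ$ has eigenvalues $2\pm\sqrt3>0$. It is therefore the Gram matrix of a basis $\beta_1,\dots,\beta_4$ of $\mathbb C^4$, for an inner product $h$ linear in the second variable. Let $R_a(y)=y-h(\beta_a,y)\beta_a$ be the corresponding unitary reflections of order 2.

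*The relations hold.* Since $|h_{ab}|=1$ for $a\ne b$, the $R_a$ satisfy (R2). The reflection $R_aR_bR_a$ has root $\beta_b-h_{ab}\beta_a$, and by (14)
$$h(\beta_b-h_{ab}\beta_a,\ \beta_d-h_{cd}\beta_c)=(J_{bc}J_{cd}+J_{ba}J_{ad})+\mathrm i\,(J_{bd}-J_{ba}J_{ac}J_{cd})=0 .$$
So (R3) holds, and $X_a\mapsto R_a$ is a representation of $\widetilde{\mathrm{DF}}_4$. It is irreducible, because the $\beta_a$ form a basis and no two are orthogonal. Let $L$ be its kernel.

*The element $z$ is not in $L$.* Expanding the product gives
$$\operatorname{tr}(R_1R_2R_3R_4)=4-8+6-\sum_{a<b<c}h_{ab}h_{bc}h_{ca}+h_{12}h_{23}h_{34}h_{41}.$$
The triple products are purely imaginary, and the last term is $-1$ by (14). So the trace has real part 1.

The polynomial $\Phi_5$ is irreducible over $\mathbb Q(\mathrm i)$. Hence a $4\times4$ matrix over that field with fifth power 1 has trace $4$ or $-1$. It follows that $(R_1R_2R_3R_4)^5\ne1$, that is, $z\notin L$.

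*The representation is faithful.* Let $\widetilde K$ be the preimage of $K$ in $\widetilde{\mathrm{DF}}_4$. It is generated by $z$ and the $u^c_{ab}$. The representation of Lemma 5 sends $z$ to $-1$. By (11), applied to these generators, it sends any $y\in\widetilde K$ lying over $\Gamma$ to $\pm\prod_{e\in\Gamma}\gamma_e\otimes1$. Hence $y^2=z$ whenever $|\Gamma|\equiv2\pmod4$.

So $L\cap\widetilde K$ maps injectively onto an $S$-submodule $K'\subseteq K$ in which every graph has 0, 4 or 8 edges. Eight is impossible, since the complement in $\Omega$ would have two edges and all degrees even. A graph in $K$ with four edges is a 4-cycle. If $K'$ contained one, it would contain all of them and equal $K$. But $K$ contains $\Omega$, which has ten edges. Thus $L\cap\widetilde K=1$.

The normal subgroups $L$ and $\widetilde K$ therefore commute. Since $S$ acts faithfully on $K$, this forces $L\subseteq\widetilde K$. Hence $L=1$.

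*Identification.* We have shown that $\widetilde{\mathrm{DF}}_4$ is an irreducible complex reflection group of rank 4 and order $2\cdot2^5\cdot5!=7680$. By [ST], the irreducible finite reflection groups of rank 4 are:

* the symmetric group $S_5$;
* the groups $G(m,p,4)$ with $p\mid m$, of order $24m^4/p$;
* the groups $G_{28},\dots,G_{32}$, of orders $1152$, $7680$, $14400$, $46080$, $155520$.

The equation $m^4/p=320$ would force both $5\mid m$ and $m^3\mid320$, which is impossible. So the group is $G_{29}$. By Schur's lemma the central involution $z$ acts as $-1$, and therefore $\mathrm{DF}_4\cong G_{29}/\{\pm1\}$. ∎
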